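# Exact recursive prediction for graphical multi-fidelity Gaussian processes, with arbitrary graphs, designs and noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-fidelity emulators predict an expensive simulator with the help of cheaper ones. In the graphical multi-fidelity Gaussian process (GMGP) of Ji et al. (2024), the simulators form a directed acyclic graph (DAG). The posterior is known to admit a cheap recursion when the graph is an in-tree, the designs are nested and the outputs are noise-free. We remove all three assumptions. For nested noise-free designs, a corrected variance formula makes the recursion exact on every DAG at its original cost. For arbitrary designs and noise, we give an exact recursion whose messages have the smallest possible dimension. We prove that the original cost is unattainable in general: even approximating the posterior variance from $N$ runs can require $N^3/18$ kernel evaluations. For Matérn kernels of a common smoothness, however, the original leading-order cost suffices for any prescribed accuracy, on every graph and design.

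## 1 Introduction

Many scientific simulators are too slow to run often, but come with cheaper approximations. A *multi-fidelity emulator* pools runs from all these codes to predict the most accurate one. Kennedy and O'Hagan (2000) do so by linking a sequence of codes with Gaussian process (GP) discrepancies. With $n_t$ runs of code $t$ and $N=\sum_t n_t$, direct computation of the posterior takes $O(N^3)$ operations. Le Gratiet and Garnier (2014) gave a recursion of cost $O(\sum_t n_t^3)$ for nested, noise-free designs.

Ji et al. (2024) replaced the sequence by a DAG. Their Proposition 2 shows that a similar recursion, the r-GMGP, is exact if the DAG is an *in-tree*, the designs are *nested* and the outputs are *noise-free*. They leave more general graphs as an open problem.

The last two assumptions have been relaxed for sequences of codes. Non-nested designs are treated by Le Gratiet (2013), Konomi and Karagiannis (2021) and Wang et al. (2022). Binois and Picheny (2024) show that the usual two-level formula fails under noise. The closest result to ours is Theorem 1 of Baillie et al. (2025), an exact recursion for *two* codes with noise and non-nested designs. On general DAGs, Gorodetsky et al. (2020) fit parametric surrogates, and Perlino et al. (2026) develop variational approximations for deep GPs. We know of no exact GMGP recursion for general DAGs, and of no lower bound on its cost.

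The ideal statement would be that the exact posterior costs $O(\sum_t n_t^3)$ with no assumptions at all. We show how much of this is true. The in-tree assumption can be dropped at no cost (Proposition 1). Our main result is an exact recursion without any of the three assumptions (Proposition 2), whose messages are minimal (Proposition 4). The ideal cost is impossible for general kernels (Proposition 5). It is attained to leading order, at any prescribed accuracy, for a class that includes Matérn kernels of a common smoothness (Proposition 3).

Several tools come from elsewhere. Proposition 1 combines the differencing argument of Kennedy and O'Hagan (2000) with the path coefficients of Wright (1934). The general recursion is a form of Gaussian message passing (Lauritzen, 1992), with state spaces chosen as in minimal tree realizations of linear codes (Forney, 2001; Kashyap, 2009). Preconditioning and kernel-query lower bounds have been studied for single kernels by, among others, Cutajar et al. (2016) and Cesa-Bianchi et al. (2015).

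Section 2 recalls the model. Section 3 develops the recursions, Section 4 studies their optimality, and Section 5 concludes. Proofs are in the supplementary Sections 6–11.

## 2 Background & Motivation

### 2.1 The GMGP model

Let $\mathcal G=(V,E)$ be a DAG on $V=\{1,\dots,T\}$. Every edge $(u,t)$ has $u<t$, and every node has a path to the highest-fidelity node $T$. The graph is an *in-tree* if these paths are unique. Write $\mathrm{Pa}$, $\mathrm{Anc}$ and $\mathrm{Des}$ for parents, ancestors and descendants. On an infinite input set $\Omega\subseteq\mathbb R^d$, the model is

$$Z_t(x)=\sum_{u\in \mathrm{Pa}(t)}\rho_{ut}(x)Z_u(x)+\delta_t(x),\qquad \delta_t\sim\mathcal{GP}(f_t,k_t).\tag{1}$$

The $\delta_t$ are independent and the kernels $k_t$ are strictly positive definite. Ji et al. (2024) take $\rho_{ut}=\rho_u$. We say that the weights are *positive* if every $\rho_{ut}(x)>0$.

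Let $w_{ut}(x)$ be the sum, over paths from $u$ to $t$, of the product of the edge weights, with $w_{tt}=1$. Then

$$Z_t=\sum_u w_{ut}\,\delta_u,\qquad w_{ut}=1_{\{u=t\}}+\sum_{s:(u,s)\in E}\rho_{us}w_{st}.\tag{2}$$

Code $t$ is run on a design $\mathcal D_t$ of $n_t$ inputs. The *run* $(t,x)$ returns $y_t(x)=Z_t(x)+\varepsilon_t(x)$, with independent errors $\varepsilon_t(x)\sim\mathcal N(0,\tau_t(x)^2)$. It is *noise-free* if $\tau_t(x)=0$. Put

$$\bar{\mathcal D}_t=\mathcal D_t\cup\bigcup_{s\in\mathrm{Des}(t)}\mathcal D_s,\qquad \bar n_t=|\bar{\mathcal D}_t|.$$

The designs are *nested* if $\bar{\mathcal D}_t=\mathcal D_t$ for all $t$. With all parameters fixed, we seek the posterior mean $\mu(x)$ and variance $\sigma^2(x)$ of $Z_T(x)$ given the data $y\in\mathbb R^N$. Operation counts assume exact arithmetic and $n_t\ge1$.

### 2.2 The r-GMGP recursion

Let $\xi_t=(\delta_t(x)+\varepsilon_t(x))_{x\in\mathcal D_t}$, $\xi=(\xi_t)_{t\in V}$ and $K_t=\mathrm{Cov}(\xi_t)$. The local kriging variance is

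$$v_t(x)=\mathrm{Var}(\delta_t(x)\mid\xi_t)=k_t(x,x)-k_t(x,\mathcal D_t)K_t^{-1}k_t(\mathcal D_t,x).$$

It vanishes exactly when $t$ has a noise-free run at $x$. With $p_t=f_t+\sum_{u\in\mathrm{Pa}(t)}\rho_{ut}m_u$, the r-GMGP computes

$$m_t(x)=p_t(x)+k_t(x,\mathcal D_t)K_t^{-1}\{y_t-p_t(\mathcal D_t)\},\qquad s_t^2=v_t+\sum_{u\in\mathrm{Pa}(t)}\rho_{ut}^2s_u^2.\tag{3}$$

For nested noise-free designs, $m_u=y_u$ on $\mathcal D_t$, and (3) is Equation (8) of Ji et al. (2024). They prove that $m_T=\mu$ and $s_T^2=\sigma^2$ if, in addition, $\mathcal G$ is an in-tree.

Other graphs arise quickly. A simulator with two stages, each available in a coarse and a fine version, gives the diamond $1\to2\to4$, $1\to3\to4$. With unit weights, $Z_4=2\delta_1+\delta_2+\delta_3+\delta_4$. Node 1 should contribute $4v_1$ to the variance, but (3) gives $2v_1$.

## 3 Recursive prediction on general graphs

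### 3.1 r-GMGP: nested designs

The relevant condition on the data is the following.

**(N)** For every edge $(u,t)$ and every $x\in\mathcal D_t$, node $u$ has a noise-free run at $x$.

Define the corrected variance

$$\tilde s^2(x)=\sum_{u\in V}w_{uT}(x)^2\,v_u(x).$$

**Proposition 1.** *Let $\mathcal G$ be any DAG. In (b)–(d), let the weights be positive.*

*(a) If (N) holds, then $\mu=m_T$ and $\sigma^2=\tilde s^2$.*

*(b) Conversely, if for one choice of kernels $\mu=m_T$ and $\sigma^2=\tilde s^2$ for all inputs and data, then (N) holds.*

*(c) Let $P$ be the largest number of paths from a node to $T$. Under (N), $s_T^2\le\sigma^2\le Ps_T^2$, and the factor $P$ is best possible on every DAG.*

*(d) The recursion (3) returns $\mu$ and $\sigma^2$ for all kernels and data if and only if $\mathcal G$ is an in-tree and (N) holds.*

Part (a) answers the question of Ji et al. (2024). By (2), the weights $w_{uT}(x)$ take one backward pass over the edges, so the order of the cost is unchanged. Part (c) shows that the correction can be large. With $J$ stages, each coarse or fine, (3) can understate the variance by a factor approaching $J!$.

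### 3.2 h-GMGP: hierarchical formulation

We now allow arbitrary designs and noise. Let $\theta_u$ collect the values $\delta_u(x)$, $x\in\bar{\mathcal D}_u$, and the errors of the noisy runs at $u$. These are independent nondegenerate Gaussian vectors, and

$$y=\sum_uA_u\theta_u.$$

The column of $A_u$ for $\delta_u(x)$, denoted $g_u(x)$, has entry $w_{ut}(x)$ in each row $(t,x)$ and zero in rows at other inputs. The column for $\varepsilon_u(x)$ is the unit vector of row $(u,x)$.

For $U\subseteq V$, let $\mathcal L_U\subseteq\mathbb R^N$ be the span of the columns of the $A_u$, $u\in U$. Define

$$\mathcal C_U=\mathcal L_U\cap\mathcal L_{U^c},\qquad \lambda(U)=\dim\mathcal C_U,\qquad \mathcal F_U=\mathcal L_U\cap(y+\mathcal L_{U^c}).$$

The affine space $\mathcal F_U$ contains the contributions of $U$ that are compatible with the observed data. Its dimension $\lambda(U)$ is known in matroid theory as the connectivity function. It does not depend on the kernels, and it can be computed one input at a time.

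Fix a prediction input $x_0$. The contributions of $U$ to the data and to $Z_T(x_0)$ are

$$Y_U=\sum_{u\in U}A_u\theta_u,\qquad \zeta_U=\sum_{u\in U}w_{uT}(x_0)\delta_u(x_0).$$

The *message* $\mathcal M_U$ is the law of $(Y_U,\zeta_U)$ under Gaussian conditioning on the linear constraint $Y_U\in\mathcal F_U$. It is stored as a mean vector and a covariance matrix in $\lambda(U)+1$ coordinates.

A *hierarchy* is a family of sets obtained by splitting $V$ in two repeatedly until only singletons remain. Its *width* $\lambda_*$ is the largest $\lambda(U)$ among its sets.

**Algorithm 1 (h-GMGP).** Visit the sets $U$ of the hierarchy in order of increasing size.

1. If $U$ is a singleton, take the prior law of $(Y_U,\zeta_U)$. If $U$ was split into $U'$ and $U''$, take the law of the sum of independent draws from $\mathcal M_{U'}$ and $\mathcal M_{U''}$.
2. Condition the first component to lie in $\mathcal F_U$.

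**Proposition 2.** *For every DAG, all designs, all noise variances and every hierarchy:*

*(a) Algorithm 1 produces $\mathcal M_U$ at each $U$. Under $\mathcal M_V$, the variable $\zeta_V$ has law $\mathcal N(\mu(x_0),\sigma^2(x_0))$.*

*(b) After a set-up of $O(T^3N)$ operations, which involves neither the kernels nor $x_0$, the cost is*

$$O\Big(\sum_tn_t^3+(N+T^2)(\lambda_*+1)^2\Big).$$

*(c) On an in-tree, a suitable hierarchy has cost $O(\sum_tn_t\bar n_t^2)$ after set-up.*

*(d) If (N) holds, then $\lambda(U)=0$ for all $U$. For positive weights the converse holds.*

Under (N), each message is thus one mean and one variance, as in Proposition 1. Departures from (N) enter the cost through the width. Part (c) extends the sequential conditioning of Baillie et al. (2025) from two codes to any in-tree. For nested designs it gives $O(\sum_tn_t^3)$ under arbitrary noise.

### 3.3 i-GMGP: iterative extension

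When the width is large, one can instead improve $m_T$ by iteration. Subtracting prior means, take all $f_t=0$. Let

$$\Sigma=\mathrm{Cov}(y),\quad \Lambda=\mathrm{Cov}(y,\xi),\quad K=\mathrm{diag}(K_1,\dots,K_T),\quad \Sigma_0=\Lambda K^{-1}\Lambda^\top.$$

The matrix $\Lambda$ is block lower triangular with diagonal blocks $K_t$. Systems in $\Sigma_0$ therefore need only the factorizations already used in (3).

We have $\mu(x_0)=a_*^\top y$, where $\Sigma a_*=\mathrm{Cov}(y,Z_T(x_0))$. The i-GMGP solves this system by conjugate gradients with preconditioner $\Sigma_0$, starting from the weights of $m_T(x_0)$. Let $m^{(j)}$ be the predictor after $j$ steps, and let $s_{(j)}^2=\mathbb E\{Z_T(x_0)-m^{(j)}\}^2$.

**Proposition 3.** *Let $\mathcal G$ be any DAG, and let $\Gamma=(\gamma_{ut})$ be nonnegative and strictly upper triangular. Assume one of the following.*

*(A) For each edge, the kernel $\gamma_{ut}^2k_t(x,x')-\rho_{ut}(x)k_u(x,x')\rho_{ut}(x')$ is positive semidefinite. The designs and noise are arbitrary.*

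*(B) The designs are nested, and $|w_{ut}(x)|\tau_u(x)\le\gamma_{ut}\tau_t(x)$ for $u\in\mathrm{Anc}(t)$ and $x\in\mathcal D_t$. The kernels are arbitrary.*

*Then, with $\kappa=\|(I-\Gamma)^{-1}\|_2^2$, we have $\Sigma_0\preceq\Sigma\preceq\kappa\Sigma_0$ and*

$$\mathbb E\{m^{(j)}-\mu(x_0)\}^2=s_{(j)}^2-\sigma^2(x_0)\le4(\kappa-1)\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^{2j}\sigma^2(x_0).$$

*Computing $m^{(j)}$ and $s^2_{(j)}$ takes the Cholesky factorizations of $K_1,\dots,K_T$ and $O((T+j)N^2)$ further operations.*

The error is relative to the posterior variance, however small that is. For a fixed model and accuracy, the number of steps does not grow with $N$, so the extra work is of lower order than $\sum_tn_t^3$.

Condition (A) holds for constant weights and Matérn kernels with any variances and length-scales, provided the smoothness does not increase along edges. Indeed, the ratio of spectral densities is then bounded. Condition (B) holds for nested designs with bounded weights and a constant positive noise level at each node.

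Condition (A) is also necessary for $\Sigma\preceq\kappa\Sigma_0$ to hold over all noise-free designs. Take $\mathcal D_u=\emptyset$ and let all other designs equal a finite set $\mathcal D$. Then $\delta_t+\rho_{ut}\delta_u$ on $\mathcal D$ is a linear function of $y$, and its conditional mean given $\xi$ is $\delta_t$. Since $\Sigma_0=\mathrm{Cov}(\mathbb E[y\mid\xi])$, this gives (A) with $\gamma_{ut}^2=\kappa-1$.

## 4 Optimality

### 4.1 Message size

Call $U$ *ancestral* if it contains the ancestors of all its nodes.

**Proposition 4.** *(a) For every $U$ and all kernels, $\operatorname{rank}\mathrm{Cov}(\theta_U,\theta_{U^c}\mid y)=\lambda(U)$. Hence, if $\theta_U$ and $\theta_{U^c}$ are independent given $y$ and a jointly Gaussian vector $S$, then $S$ has at least $\lambda(U)$ coordinates.*

*Now let the weights be positive, let $x_0$ lie outside the designs, and fix the data.*

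*(b) Suppose $U$ is ancestral, or $U^c$ has no noisy runs. Two choices of $(f_u,k_u)_{u\in U}$ give the same $\mu(x_0)$ and $\sigma^2(x_0)$ for every choice of $(f_t,k_t)_{t\notin U}$ if and only if they give the same $\mathcal M_U$.*

*(c) Suppose $\mathcal G$ is an in-tree, $U=\{u\}\cup\mathrm{Anc}(u)$, and the runs at $u$ are noise-free. Then $\lambda:=\lambda(U)=\bar n_u-n_u$. Any continuous summary of the priors on $U$ that determines $\mu(x_0)$ and $\sigma^2(x_0)$, together with the priors on $U^c$, has at least $(\lambda+1)(\lambda+4)/2$ real coordinates. The message $\mathcal M_U$ attains this number.*

These statements hold for each individual design. Part (a) identifies $\lambda(U)$ as the dimension of the posterior dependence across the split. Part (b) says that any exact summary must retain the whole message. In (c), a mean and a variance suffice only when $\bar{\mathcal D}_u=\mathcal D_u$.

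### 4.2 Computational cost

**Proposition 5.** *(a) Fix any DAG with positive weights, any designs and noise variances, an input $x_0$ outside the designs, and $C>1$. Consider a randomized algorithm that accesses the kernels by pointwise evaluation. Suppose that, for all smooth strictly positive definite kernels, it returns $\sigma^2(x_0)$ within a factor $C$ with probability at least $2/3$. Then for some such kernels its expected number of evaluations is at least*

$$\tfrac16\sum_t\bar n_t^2.$$

*(b) There are $c>0$ and arbitrarily large DAGs, with $O(T)$ edges and unit weights, with the following property. If all nodes share one design and all runs are noisy, then every hierarchy has width at least $cN$.*

For a sequence of codes with disjoint designs of size $n$, the bound in (a) is at least $T^3n^2/18$, whereas $\sum_tn_t^3=Tn^3$. At $n=1$, these are $N^3/18$ and $N$. This disproves the ideal statement of the Introduction, even for approximate algorithms.

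On in-trees with bounded $n_t$, part (a) matches Proposition 2(c) up to a constant for every design. For large $n_t$, the remaining gap is that of matrix multiplication. If $n\times n$ products cost $O(n^\omega)$ with $\omega>2$, block arithmetic in the conditioning steps lowers the upper bound to $O(\sum_tn_t^{\omega-2}\bar n_t^2)$.

For nested designs, Propositions 1(a) and 2(c) drop either the in-tree or the noise-free assumption at the original cost. Part (b) shows that dropping both can force messages of dimension proportional to $N$.

## 5 Conclusion

The GMGP posterior admits an exact recursion on every DAG, for all designs and noise levels. The function $\lambda$ determines how much such a recursion must pass between groups of codes. For positive weights, it vanishes precisely under (N).

Some questions remain. On general DAGs we prove optimality of the message dimension, but not of the running time, and we do not address finding the best hierarchy. Proposition 3 gives no design-free bound for non-nested designs when a discrepancy is smoother than that of its parent. Parameter uncertainty, nonlinear links and floating-point performance are not studied here.

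## References

- Anderson, W. N. and Duffin, R. J. (1969). Series and parallel addition of matrices. *J. Math. Anal. Appl.* 26, 576–594.
- Baillie, N., Kerleguer, B., Feau, C. and Garnier, J. (2025). Multi-fidelity Gaussian process regression for noisy outputs and non-nested experimental designs: decoupled versus joint likelihood optimization. arXiv:2511.20183.
- Binois, M. and Picheny, V. (2024). Combining additivity and active subspaces for high-dimensional Gaussian process modeling. arXiv:2402.03809.
- Cesa-Bianchi, N., Mansour, Y. and Shamir, O. (2015). On the complexity of learning with kernels. *COLT*.
- Cutajar, K., Osborne, M., Cunningham, J. and Filippone, M. (2016). Preconditioning kernel matrices. *ICML*.
- Forney, G. D. (2001). Codes on graphs: normal realizations. *IEEE Trans. Inform. Theory* 47, 520–548.
- Gorodetsky, A., Jakeman, J. D. and Geraci, G. (2020). MFNets: data efficient all-at-once learning of multifidelity surrogates as directed networks of information sources. arXiv:2008.02672.
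- Ji, Y., Mak, S., Soeder, D., Paquet, J.-F. and Bass, S. A. (2024). A graphical multi-fidelity Gaussian process model, with application to emulation of heavy-ion collisions. *Technometrics* 66. arXiv:2108.00306.
- Kashyap, N. (2009). On minimal tree realizations of linear codes. *IEEE Trans. Inform. Theory* 55, 3501–3519.
- Kennedy, M. C. and O'Hagan, A. (2000). Predicting the output from a complex computer code when fast approximations are available. *Biometrika* 87, 1–13.
- Konomi, B. A. and Karagiannis, G. (2021). Bayesian analysis of multifidelity computer models with local features and nonnested experimental designs. *Technometrics* 63, 510–522.
- Lauritzen, S. L. (1992). Propagation of probabilities, means, and variances in mixed graphical association models. *J. Amer. Statist. Assoc.* 87, 1098–1108.
- Le Gratiet, L. (2013). *Multi-fidelity Gaussian process regression for computer experiments*. PhD thesis, Université Paris-Diderot.
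- Le Gratiet, L. and Garnier, J. (2014). Recursive co-kriging model for design of computer experiments with multiple levels of fidelity. *Int. J. Uncertain. Quantif.* 4, 365–386.
- Marcus, A., Spielman, D. and Srivastava, N. (2015). Interlacing families I: bipartite Ramanujan graphs of all degrees. *Ann. of Math.* 182, 307–325.
- Nisan, N. (1991). CREW PRAMs and decision trees. *SIAM J. Comput.* 20, 999–1007.
- Perlino, F. L., Hamelijnck, O., Johansen, A. M. and Damoulas, T. (2026). Deep Gaussian processes on directed acyclic graphs. arXiv:2607.09645.
- Saad, Y. (2003). *Iterative Methods for Sparse Linear Systems*, 2nd ed. SIAM.
- Wang, Y., Xing, Z. and Xing, W. W. (2022). GAR: generalized autoregression for multi-fidelity fusion. *NeurIPS*.
- Wright, S. (1934). The method of path coefficients. *Ann. Math. Statist.* 5, 161–215.
- Xu, J. and Zikatanov, L. (2003). Some observations on Babuška and Brezzi theories. *Numer. Math.* 94, 195–202.

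## 6 Supplementary Material

The proofs use two lemmas.

**Lemma 1.** *Let all $f_t=0$. For any designs and noise, $e_t(x)=Z_t(x)-m_t(x)$ is uncorrelated with $\xi$.*

*Proof.* Put $h_t=\sum_{u\in\mathrm{Pa}(t)}\rho_{ut}e_u$. Then $y_t-p_t(\mathcal D_t)=\xi_t+h_t(\mathcal D_t)$, so

$$e_t(x)=\{\delta_t(x)-k_t(x,\mathcal D_t)K_t^{-1}\xi_t\}+h_t(x)-k_t(x,\mathcal D_t)K_t^{-1}h_t(\mathcal D_t).$$

The term in braces is uncorrelated with every $\xi_s$. The other terms are too, by induction on $t$. ∎

**Lemma 2.** *A positive definite matrix $G$, indexed by distinct inputs $x_1,\dots,x_m$, extends to a smooth strictly positive definite kernel. The extension can be chosen so that each kernel value depends on at most one entry of $G$.*

*Proof.* Take smooth functions $\phi_i$ with disjoint supports and $\phi_i(x_i)=1$. Let $k^\circ$ be the covariance of a squared-exponential GP conditioned on its values at the $x_i$. Set

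$$k(x,x')=k^\circ(x,x')+\sum_{i,j}G_{ij}\phi_i(x)\phi_j(x').$$

Both terms are positive semidefinite. A nonzero combination of point evaluations has positive variance under $k^\circ$ unless it is supported on the $x_i$. In that case it has positive variance under the second term. ∎

## 7 Proof of Proposition 1

**Part (a).** Under (N), $\xi_t(x)=y_t(x)-\sum_{u\in\mathrm{Pa}(t)}\rho_{ut}(x)y_u(x)$. The map $y\mapsto\xi$ is unit triangular, so conditioning on $y$ is conditioning on $\xi$. The pairs $(\delta_t,\xi_t)$ are independent. Hence the $\delta_t(x)$ are independent given $y$, with variances $v_t(x)$, and (2) gives $\sigma^2=\tilde s^2$.

Suppose $m_u=\mathbb E[Z_u\mid y]$ for each parent $u$ of $t$. Then $m_u=y_u$ on $\mathcal D_t$, so $y_t-p_t(\mathcal D_t)=\xi_t-f_t(\mathcal D_t)$. Therefore

$$m_t=\sum_u\rho_{ut}m_u+\mathbb E[\delta_t\mid\xi_t]=\mathbb E[Z_t\mid y],$$

and induction gives $m_T=\mu$.

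**Part (b).** The variances, and the linear parts of $m_T$ and $\mu$ in $y$, do not depend on the $f_t$. We may thus take $f_t=0$. The error $e_T(x)$ is uncorrelated with $y$ because $m_T=\mu$, and with $\xi$ by Lemma 1. Consequently

$$\mathrm{Var}(Z_T(x)\mid y,\xi)=\sigma^2(x)=\tilde s^2(x)=\mathrm{Var}(Z_T(x)\mid\xi),$$

which forces $\mathrm{Cov}(Z_T(x),y\mid\xi)=0$. For $x\in\mathcal D_t$ we have $y_t(x)=\xi_t(x)+\sum_{u<t}w_{ut}(x)\delta_u(x)$. Hence

$$\sum_{u<t}w_{uT}(x)w_{ut}(x)v_u(x)=0.$$

All terms are nonnegative, so $v_u(x)=0$ for each parent $u$ of $t$. This is (N).

**Part (c).** Let $\rho_\pi$ be the product of the weights on a path $\pi$. Unrolling (3) gives

$$s_T^2=\sum_uv_u\sum_{\pi:u\to T}\rho_\pi^2,\qquad \tilde s^2=\sum_uv_u\Big(\sum_{\pi:u\to T}\rho_\pi\Big)^2.\tag{4}$$

Positivity and the Cauchy–Schwarz inequality give the two bounds. For sharpness, take unit weights, an input outside the designs, and a node $u$ with $P$ paths to $T$. Multiplying $k_u$ by a growing constant sends $v_u(x)$ to infinity and the ratio to $P$.

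**Part (d).** On an in-tree, (4) gives $s_T^2=\tilde s^2$, so sufficiency follows from (a). For necessity, take $x$ outside the designs. By Lemma 2, choose kernels that equal the identity matrix on $\{x\}\cup\bigcup_t\mathcal D_t$. Then $\sigma^2(x)=\tilde s^2(x)$ and all $v_u(x)=1$. By (4), equality with $s_T^2(x)$ forces unique paths. Part (b) now gives (N). ∎

## 8 Proof of Proposition 2

The columns $g_t(x)$ with $x\in\mathcal D_t$ form a unit triangular $N\times N$ matrix. Thus $\mathcal L_V=\mathbb R^N$, the data are nondegenerate, and each $\mathcal F_U$ is nonempty. If $U$ is ancestral, the columns of $U^c$ vanish on the rows of $U$. By triangularity, $\mathcal L_{U^c}$ is then the space of all vectors vanishing on those rows.

**Part (a).** Let $Q_U$ be a matrix of full row rank $q(U)=N-\dim\mathcal L_{U^c}$ with null space $\mathcal L_{U^c}$. By definition, $\mathcal M_U$ is the law of $(Y_U,\zeta_U)$ given $Q_UY_U=Q_Uy$. The algorithm is therefore correct on singletons.

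Let $U$ split into $U'$ and $U''$. Since $U''\subseteq(U')^c$, we have $Q_{U'}Y_U=Q_{U'}Y_{U'}$, and likewise for $U''$. By independence, Step 1 gives the law of $(Y_U,\zeta_U)$ conditional on

$$Q_{U'}Y_U=Q_{U'}y,\qquad Q_{U''}Y_U=Q_{U''}y.\tag{5}$$

The null space of $Q_U$ lies in those of $Q_{U'}$ and $Q_{U''}$, so $Q_UY_U=Q_Uy$ implies (5). Conditioning further on this equation yields $\mathcal M_U$. At $U=V$ the condition is $Y_V=y$, and $\zeta_V=Z_T(x_0)$.

**Part (b).** After Step 1, the first component is nondegenerate on an affine space $\mathcal H_U\supseteq\mathcal F_U$. This space is $\mathcal L_U$ for a singleton and $\mathcal F_{U'}+\mathcal F_{U''}$ otherwise. Step 2 imposes $d_U=\dim\mathcal H_U-\lambda(U)$ independent equations.

For a singleton, $d_{\{t\}}=q(\{t\})\le n_t$, because the other nodes supply $N-n_t$ independent columns. For a merge, the row spaces of $Q_{U'}$ and $Q_{U''}$ meet in $\mathcal L_V^\perp=\{0\}$. Hence (5) fixes exactly $q(U')+q(U'')$ coordinates of the nondegenerate vector $Q_UY_U$, and

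$$d_U=q(U)-q(U')-q(U'').$$

Telescoping over the hierarchy gives $\sum_Ud_U=N$.

Each column involves a single input, so all these spaces split over inputs. Choose affine coordinates on $\mathcal H_U$, input by input, such that $\mathcal F_U$ is the set where $d_U$ of them vanish. Step 1 is then an affine map with block diagonal linear part.

At an input with $N_x\le T$ runs, finding the coordinates and the map takes a bounded number of Gaussian eliminations on matrices with $N_x$ rows and $O(T)$ columns. Over the $2T-1$ sets and all inputs, this costs $O(T^3N)$. The path weights cost $O(T^2N)$. This is the set-up.

Suppose Step 1 at $U$ acts on $r$ coordinates, with at most $\ell$ nonzero entries per row. Transforming the covariance costs $O(r^2\ell)$, and conditioning costs $O(r^2d_U)$.

- At a singleton, after discarding zero columns, $\ell\le2$ and $r\le2\dim\mathcal L_{\{t\}}+1\le2(n_t+\lambda_*)+1$.
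- At a merge, $\ell\le2T$ and $r\le2\lambda_*+2$.

Summing these costs, and adding $O(T^2)$ for the $w_{uT}(x_0)$, proves the bound.

**Part (c).** Let $B_t=\{t\}\cup\mathrm{Anc}(t)$. Build $B_t$ by merging the disjoint sets $B_u$, $u\in\mathrm{Pa}(t)$, one at a time, and then adding $\{t\}$.

Let $U$ be a union of such sets $B_u$. Every path leaving $U$ passes through $t$, so $g_s(x)=w_{st}(x)g_t(x)$ on the rows outside $U$, for all $s\in U$. Here $g_t(x)=0$ if $x\notin\bar{\mathcal D}_t$. Since $U$ is ancestral, vectors in $\mathcal C_U$ vanish on its rows. Thus $\mathcal C_U$ lies in the span of the $g_t(x)$, with at most one dimension per input of $\bar{\mathcal D}_t$.

Every step in building $B_t$ therefore has $r=O(\bar n_t)$ and $\ell=O(1)$. Ancestral sets have $q(U)=\sum_{u\in U}n_u$, so merging in a set $B_u$ has $d_U=0$. It costs $O(\bar n_t^2)=O(\bar n_u^2)$, which we charge to $u$. The two steps involving $\{t\}$ have $d_U\le n_t$ and cost $O(n_t\bar n_t^2)$.

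**Part (d).** Under (N), $y=M\xi$ for an invertible matrix $M$. Then $\mathcal L_U$ is the image under $M$ of the coordinates belonging to $U$, so $\mathcal C_U=\{0\}$.

For the converse, let $\mathbf 1_{u,x}$ be the unit vector of run $(u,x)$, or zero if there is no such run. By (2),

$$g_u(x)-\mathbf 1_{u,x}=\sum_{s:(u,s)\in E}\rho_{us}(x)g_s(x).\tag{6}$$

Suppose (N) fails for the edge $(u,t)$ at $x$. Then $\mathbf 1_{u,x}$ is zero or a noise column of $u$, so the vector (6) lies in $\mathcal C_{\{u\}}$. Its entry in row $(t,x)$ is $w_{ut}(x)>0$. ∎

## 9 Proof of Proposition 3

Write $\|X\|^2=\mathbb EX^2$ for a random variable $X$. For a finitely supported function $b$, write $\delta_u[b]=\sum_xb(x)\delta_u(x)$, and similarly for $\varepsilon_u$ and $\xi_u$.

**Spectral bounds.** Since $\Sigma_0=\mathrm{Cov}(\mathbb E[y\mid\xi])$, we have $\Sigma_0\preceq\Sigma$. View $a\in\mathbb R^N$ as functions $a_t$ supported on $\mathcal D_t$, and put $b_u=\sum_tw_{ut}a_t$. Then $a^\top y$ is the sum of the independent variables

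$$X_u=\delta_u[b_u]+\varepsilon_u[a_u]=\xi_u[a_u]+\delta_u[b_u-a_u].$$

Let $\alpha_u=\|X_u\|$ and $\beta_u=\|\mathbb E[X_u\mid\xi_u]\|$. Let $\Delta_u$ be the distance from $X_u$ to the span of $\xi_u$.

Under (A), use $b_u-a_u=\sum_{t:(u,t)\in E}\rho_{ut}b_t$ to obtain

$$\Delta_u\le\sum_{t:(u,t)\in E}\|\delta_u[\rho_{ut}b_t]\|\le\sum_t\gamma_{ut}\|\delta_t[b_t]\|\le\sum_t\gamma_{ut}\alpha_t.$$

Under (B), $b_u-a_u=\sum_{t>u}w_{ut}a_t$ is supported on $\mathcal D_u$, where $\delta_u=\xi_u-\varepsilon_u$. Hence

$$\Delta_u\le\sum_{t>u}\|\varepsilon_u[w_{ut}a_t]\|\le\sum_t\gamma_{ut}\|\varepsilon_t[a_t]\|\le\sum_t\gamma_{ut}\alpha_t.$$

In both cases $\alpha\le\beta+\Gamma\alpha$ entrywise. The matrix $(I-\Gamma)^{-1}=\sum_{i<T}\Gamma^i$ is nonnegative, so $\alpha\le(I-\Gamma)^{-1}\beta$. Therefore

$$a^\top\Sigma a=|\alpha|^2\le\kappa|\beta|^2=\kappa\,a^\top\Sigma_0a.$$

**Initial error.** This is the usual estimate for an oblique projection; compare Xu and Zikatanov (2003). Let $W=\mu(x_0)-m_T(x_0)$, which is linear in $y$, and let $e=e_T(x_0)$. By Lemma 1 and the spectral bound,

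$$\|W\|^2=\mathbb E[We]=\mathbb E\big[(W-\mathbb E[W\mid\xi])e\big]\le\sqrt{1-1/\kappa}\,\|W\|\,\|e\|.$$

As $\|e\|^2=\sigma^2(x_0)+\|W\|^2$, we get $\|W\|^2\le(\kappa-1)\sigma^2(x_0)$.

**Iteration.** When $\Sigma_0\preceq\Sigma\preceq\kappa\Sigma_0$, the preconditioned conjugate gradient iterates satisfy

$$\|a^{(j)}-a_*\|_\Sigma\le2\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^j\|a^{(0)}-a_*\|_\Sigma,$$

where $\|a\|_\Sigma^2=a^\top\Sigma a$ (Saad, 2003, Sections 6.11 and 9.2). The squared left side is $\mathbb E\{m^{(j)}-\mu(x_0)\}^2$. This equals $s_{(j)}^2-\sigma^2(x_0)$ by orthogonality, which proves the error bound.

Forming $\Sigma$ and $\Lambda$ costs $O(TN^2)$. Lemma 1 gives $\Lambda^\top a^{(0)}=\mathrm{Cov}(\xi,Z_T(x_0))$. Solving this system, or applying $\Sigma_0^{-1}=\Lambda^{-\top}K\Lambda^{-1}$, costs $O(N^2)$ by block substitution. So does multiplying by $\Sigma$ or evaluating $s_{(j)}^2$. ∎

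## 10 Proof of Proposition 4

**Part (a).** Let $A_U=[A_u]_{u\in U}$, $\Sigma_1=\mathrm{Cov}(Y_U)$ and $\Sigma_2=\mathrm{Cov}(Y_{U^c})$, so that $\Sigma=\Sigma_1+\Sigma_2$. Then

$$\mathrm{Cov}(\theta_U,\theta_{U^c}\mid y)=-\mathrm{Cov}(\theta_U)A_U^\top\Sigma^{-1}A_{U^c}\mathrm{Cov}(\theta_{U^c}).$$

The outer factors are invertible. The ranges of $A_U$ and $A_{U^c}$ are those of $\Sigma_1$ and $\Sigma_2$. The rank is therefore that of $H=\Sigma_1\Sigma^{-1}\Sigma_2$, the parallel sum of Anderson and Duffin (1969).

The matrix $H=\Sigma_1-\Sigma_1\Sigma^{-1}\Sigma_1$ is symmetric, so it also equals $\Sigma_2\Sigma^{-1}\Sigma_1$, and its range lies in $\mathcal C_U$. Conversely, if $c=\Sigma_1a=\Sigma_2b$, then

$$H(a+b)=\Sigma_2\Sigma^{-1}c+\Sigma_1\Sigma^{-1}c=c.$$

So the range is $\mathcal C_U$. Finally, independence given $(y,S)$ makes the cross-covariance equal to $\mathrm{Cov}(\theta_U,S\mid y)\,\mathrm{Cov}(S\mid y)^+\,\mathrm{Cov}(S,\theta_{U^c}\mid y)$, whose rank is at most $\dim S$.

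**Part (b).** Choose coordinates on $\mathcal F_U$ and transfer them to $\mathcal F_{U^c}=y-\mathcal F_U$. Write

$$\mathcal M_U=\mathcal N\left(\begin{pmatrix}a\\a_0\end{pmatrix},\begin{pmatrix}R&p\\p^\top&p_0\end{pmatrix}\right),\qquad \mathcal M_{U^c}=\mathcal N\left(\begin{pmatrix}b\\b_0\end{pmatrix},\begin{pmatrix}R'&c\\c^\top&c_0\end{pmatrix}\right).$$

Merging the messages conditions their first components to be equal. With $G=(R+R')^{-1}$, Proposition 2(a) gives

$$\mu(x_0)=a_0+b_0-(p-c)^\top G(a-b),\qquad \sigma^2(x_0)=p_0+c_0-(p-c)^\top G(p-c).\tag{7}$$

Equal messages thus give equal predictions.

For the converse, note that under either hypothesis the columns $g_t(x)$, $t\notin U$, span $\mathcal L_{U^c}$. Fix priors on $U^c$. Perturb only the means and the entries $k_t(x,x_0)$, $x\in\bar{\mathcal D}_t$; Lemma 2 permits all small perturbations. Then $\Sigma_2$ and $R'$ stay fixed, while $\mathbb EY_{U^c}$ and

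$$\mathrm{Cov}(Y_{U^c},\zeta_{U^c})=\sum_{t\notin U}\sum_{x\in\bar{\mathcal D}_t}w_{tT}(x_0)k_t(x,x_0)g_t(x)$$

vary independently over open subsets of $\mathcal L_{U^c}$.

With $Q=Q_{U^c}$, conditioning acts on both vectors by $I-\Sigma_2Q^\top(Q\Sigma_2Q^\top)^{-1}Q$, up to a fixed shift of the mean. This map sends $\mathcal L_{U^c}$ onto $\mathcal C_U$. Hence $(b,c)$ fills an open set.

If two priors on $U$ always give equal predictions, their expressions for $\mu(x_0)-b_0$ in (7) agree as polynomials in $(b,c)$. The bilinear term determines $G$, and hence $R$. The linear terms then determine $p$ and $a$, and the constant term determines $a_0$. The variance formula determines $p_0$.

**Part (c).** The set $U$ is ancestral, so $\mathcal M_U$ conditions on the runs in $U$. In each row $(t,x)$ outside $U$, the entry of $Y_U$ is $w_{ut}(x)Z_u(x)$. Given the runs in $U$, the process $Z_u$ is known on $\mathcal D_u$ and nondegenerate on $J=(\bar{\mathcal D}_u\setminus\mathcal D_u)\cup\{x_0\}$. Thus $\lambda=\bar n_u-n_u$, and $\mathcal M_U$ is equivalent to the conditional law of $Z_u$ on $J$.

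Add a small vector to $f_u$ on $J$, and a small symmetric matrix to $k_u$ on $J\times J$. This adds the same vector and matrix to the conditional mean and covariance. Such perturbations form an open set of dimension

$$(\lambda+1)+\tfrac12(\lambda+1)(\lambda+2)=\tfrac12(\lambda+1)(\lambda+4).$$

By (b), the summary is injective on this set. By invariance of domain, no continuous injection maps it into a Euclidean space of smaller dimension. ∎

## 11 Proof of Proposition 5

**Part (a).** We use a sensitivity argument, as in Nisan (1991). Write

$$Z_T(x_0)-\sum_t\sum_{x\in\mathcal D_t}y_t(x)=\sum_u\delta_u[b_u]-\sum_t\sum_{x\in\mathcal D_t}\varepsilon_t(x).$$

Here $b_u(x_0)=w_{uT}(x_0)$, and $b_u(x)=-\sum_{t:x\in\mathcal D_t}w_{ut}(x)$ for $x\in\bar{\mathcal D}_u$. All $\bar n_u+1$ coordinates of $b_u$ are nonzero.

Let $\Pi_u$ be the orthogonal projection onto $b_u^\perp$. In the *base instance*, $k_u$ has matrix $I+L\Pi_u$ on $\bar{\mathcal D}_u\cup\{x_0\}$ and is extended by Lemma 2. For every $L>0$,

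$$\sigma^2(x_0)\le B:=\sum_u|b_u|^2+\sum_t\sum_{x\in\mathcal D_t}\tau_t(x)^2.$$

Fix $u$ and an unordered pair $\{i,j\}$ of its coordinates, allowing $i=j$. With standard basis vectors $\mathbf e_i$, set

$$F=\operatorname{sign}(b_u(i)b_u(j))\,(\mathbf e_i\mathbf e_j^\top+\mathbf e_j\mathbf e_i^\top).$$

Then $b_u^\top Fb_u>0$. For small $\eta>0$, the matrix $\Pi_u+\eta F$ is positive definite on $b_u^\perp$, with Schur complement $\eta\,b_u^\top Fb_u/|b_u|^2-O(\eta^2)>0$. There are finitely many pairs, so some $\eta,c>0$ give $\Pi_u+\eta F\succeq cI$ for all of them.

The *alternative instance* replaces the matrix of $k_u$ by $I+L(\Pi_u+\eta F)$. This changes one entry, up to symmetry. Conditioning on all the $\theta_t$, and on $\delta_t(x_0)$ for $t\ne u$, shows that it has

$$\sigma^2(x_0)\ge w_{uT}(x_0)^2\,\mathrm{Var}\big(\delta_u(x_0)\mid\delta_u(\bar{\mathcal D}_u)\big)\ge w_{uT}(x_0)^2cL.$$

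Choose $L$ so that this exceeds $C^2B$ for every $u$.

The output is at most $CB$ with probability at least $2/3$ on the base instance, and with probability at most $1/3$ on each alternative. With a common random seed, the two executions agree until an evaluation depends on the changed entry. Such an evaluation must therefore occur with probability at least $1/3$ on the base instance. Each evaluation depends on at most one entry, so the expected number is at least

$$\frac13\sum_u\frac{(\bar n_u+1)(\bar n_u+2)}2\ge\frac16\sum_u\bar n_u^2.$$

**Part (b).** There are arbitrarily large 3-regular bipartite graphs with second adjacency eigenvalue at most $2\sqrt2$ (Marcus et al., 2015). By the standard spectral bound, any set $S$ of at most half the vertices has at least $h|S|$ edges leaving it, where $h=(3-2\sqrt2)/2$. Orient the edges from left to right, and join each right vertex to a new root $T$.

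Every hierarchy contains a set $U$ with $T/3\le|U|\le2T/3$, found by descending into the larger part of each split. At least $h(T/3-1)$ bipartite edges cross between $U$ and $U^c$. Since $\lambda(U)=\lambda(U^c)$, we may assume that $m\ge h(T/3-1)/2$ of them point out of $U$.

Fix one of the $n$ shared inputs $x$. Every $\mathbf 1_{u,x}$ is a noise column, so (6) gives

$$\sum_{t\notin U:\,(u,t)\in E}g_t(x)\in\mathcal C_U\qquad(u\in U).$$

The $g_t(x)$ are linearly independent. Hence $\lambda(U)\ge nr$, where $r$ is the rank of the adjacency matrix from $U$ to $U^c$ with the root deleted.

That matrix has $m$ nonzero entries, at most three in each row and column. A basis of $r$ rows covers every nonzero column, so there are at most $3r$ such columns and $m\le9r$. For $T\ge6$, using $N=nT$,

$$\lambda(U)\ge\frac{nh(T/3-1)}{18}\ge\frac{hN}{108}.\qquad∎$$
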